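\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Mooretheorem}{Moore's theorem}
\newtheorem*{LWXtheorem}{L\"u--Wang--Xie's theorem}
\newtheorem*{Hilberttheorem}{Hilbert's irreducibility theorem}
\newtheorem*{Schmidttheorem}{Schmidt's theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
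\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tauh}{\tau^{\mathrm h}}

\title{The minimal target dimension of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"u, Wang, and Xie proved that a flat $n$-torus which immerses minimally and
isometrically in some round sphere has a homogeneous immersion of this kind in
a sphere of dimension at most $n^2+n-1$. We study the optimal dimension when
the radius of the sphere is free. For homogeneous immersions it is $n^2+n-5$ or
$n^2+n-3$ for every $n\ge3$, and it is exactly $n^2+n-5$ for all sufficiently
large $n$. For arbitrary immersions it is $n^2+O(n)$: we construct an embedded
flat minimal $n$-torus all of whose minimal isometric immersions, into spheres
of any radius, are linearly full in a sphere of dimension $n^2-n+1$. The
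quadratic growth is caused by irrationality. Every rational flat $n$-torus
immerses minimally in a sphere of dimension $2n+5$, and no flat $n$-torus
immerses isometrically in a sphere of dimension less than $2n-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a flat torus of dimension $n$, and let
$F:T\to\Sph^m(\rho)\subset\R^{m+1}$ be a minimal isometric immersion into a
round sphere. The radius $\rho$ is never prescribed in this paper, so homothetic
tori are treated alike. We call $T$ \emph{immersible} if such an $F$ exists for
some $m$ and $\rho$. The immersion is \emph{homogeneous} if every translation of
$T$ is induced by an orthogonal transformation of $\R^{m+1}$. The torus is
\emph{rational} if the Gram matrix of its lattice is a real multiple of a
rational matrix.

For an immersible torus, let $\tau(T)$ be the least possible value of $m$, and
let $\tauh(T)$ be the least value among homogeneous immersions. Put
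\[
    \tau_n=\sup_T\tau(T),
    \qquad
    \tauh_n=\sup_T\tauh(T),
\]
where $T$ runs through the immersible flat $n$-tori.

The search for the smallest sphere containing a given space form minimally goes
back to do Carmo--Wallach \cite{dCW}, who considered round spheres as domains;
see also DeTurck--Ziller \cite{DZ}. For flat tori the question takes the
following form.

\begin{problem}[Minimal target dimension]
\label{prob:target}
Determine $\tau_n$ and $\tauh_n$. How large can $\tau(T)$ be when $T$ is
rational?
\end{problem}

A closed flat $n$-manifold has no isometric immersion in $\R^{2n-1}$, by
Tompkins \cite{Tompkins}. Hence
\begin{equation}
\label{eq:tompkins}
    \tau(T)\ge2n-1 .
\end{equation}
The case of equality is known.

\begin{Mooretheorem}[\cite{Moore}]
A connected flat minimal $n$-dimensional submanifold of $\Sph^{2n-1}$ is a piece
of the Clifford torus.
\end{Mooretheorem}

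In dimension two the problem is solved by the work of Kenmotsu \cite{Kenmotsu}
and Bryant \cite{Bryant}: the immersible tori are the rational ones, all their
minimal isometric immersions are homogeneous, and $\tau_2=5$ (see \cite{LWX}).
L\"u, Wang, and Xie \cite{LWX} found that for $n\ge3$ there are irrational
immersible tori as well as non-homogeneous immersions. They took up the minimal
target dimension and obtained the following bound.

\begin{LWXtheorem}[\cite{LWX}]
Every rational flat $n$-torus is immersible, and every immersible flat
$n$-torus satisfies
\[
    \tau(T)\le\tauh(T)\le n^2+n-1 .
\]
\end{LWXtheorem}

They also showed that an immersible flat $3$-torus whose Gram matrix is cubic or
quartic irrational has an essentially unique minimal immersion. In general
dimension these results leave the growth of $\tau_n$ and $\tauh_n$ undecided
between linear and quadratic, even for rational tori. The difficulty with a
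lower bound is that the radius is free, so all eigenspaces of the Laplacian
have to be controlled at once.

Our first theorem gives the optimal homogeneous bound in all large dimensions.

\begin{theorem}
\label{thm:homogeneous}
For every $n\ge3$,
\[
    \tauh_n\in\{n^2+n-5,\ n^2+n-3\}.
\]
There is an integer $n_0$ such that $\tauh_n=n^2+n-5$ for all $n\ge n_0$.
\end{theorem}

The second theorem shows that non-homogeneous immersions cannot change the
leading term.

\begin{theorem}[A rigid torus of quadratic codimension]
\label{thm:rigid}
For every $n\ge3$ there are a flat $n$-torus $T$ and a linearly full minimal
isometric embedding $F_0$ of $T$ in a sphere of dimension $n^2-n+1$ with the
following property. Every minimal isometric immersion of $T$ in a round sphere,
of any dimension and radius, is congruent to
\[
    x\longmapsto s^{-1}F_0(sx)
\]
for a positive integer $s$, followed by a totally geodesic inclusion. In
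particular, $\tau(T)=n^2-n+1$.
\end{theorem}

\begin{corollary}
\label{cor:asymptotic}
For every $n\ge3$,
\[
    n^2-n+1\le\tau_n\le n^2+n-3 .
\]
Hence $\tau_n=n^2+O(n)$.
\end{corollary}

For rational tori the quadratic bound can be replaced by a linear one, which is
optimal up to an additive constant.

\begin{theorem}
\label{thm:rational}
Every rational flat $n$-torus, $n\ge2$, satisfies
\[
    2n-1\le\tau(T)\le\tauh(T)\le2n+5 .
\]
\end{theorem}

Thus Problem~\ref{prob:target} is solved exactly for $\tauh_n$ when $n$ is
large, to leading order for $\tau_n$, and up to a bounded error for rational
tori. We do not determine the exact value of $\tau_n$, and we do not compute
$n_0$.

The proofs start from the description of homogeneous immersions by rational
frequency vectors of a common length, with positive weights satisfying a moment
condition \cite{Bryant,LWXfirst,LWX}. For the lower bounds we fix the directions
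of the frequencies and vary their lengths. The metric and the weights are then
algebraic functions of the lengths, and Hilbert's irreducibility theorem lets us
choose the lengths so that these functions satisfy no unexpected rational
relation. This restricts the frequencies in all eigenspaces simultaneously. The
upper bounds use rational points on one quadric and on an intersection of two
quadrics.

\section{Preliminaries}
\label{sec:preliminaries}

We put $N=n(n+1)/2$. Vectors are columns, and a symmetric matrix $A$ is
identified with the quadratic form
\[
    A(v)=v^TAv=\Tr(Avv^T).
\]
We refer to $vv^T$ as the \emph{square} of $v$. We shall use Carath\'eodory's
theorem for cones: a positive combination of finitely many vectors is a positive
combination of a linearly independent subfamily.

\subsection{Frequencies of a minimal immersion}

Let $\Lambda\subset\Q^n$ be a lattice of rank $n$, let $Q$ be a real positive
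definite matrix, and set
\[
    P=Q^{-1}.
\]
We write $T(Q,\Lambda)$ for the quotient of $\R^n$ by
$\{x:v\cdot x\in2\pi\Z\text{ for all }v\in\Lambda\}$, with the metric
$\sum P_{jk}\,dx_jdx_k$. Every flat torus has this form, and it is rational
precisely when $Q$ is a multiple of a rational matrix. The characters
$e^{iv\cdot x}$, $v\in\Lambda$, form a complete system of eigenfunctions of
$-\Delta$, with eigenvalues $Q(v)$.

A finite set $\{v_1,\ldots,v_d\}\subset\Q^n$ is called \emph{balanced} for $Q$
if
\begin{equation}
\label{eq:balanced}
    Q(v_1)=\cdots=Q(v_d),
    \qquad
    P=\sum_{i=1}^dc_iv_iv_i^T
    \quad\text{with real }c_i>0 .
\end{equation}
Let $d(Q)$ be the least size of a balanced set. It does not change when $Q$ is
rescaled.

By Takahashi's theorem \cite{Takahashi}, an isometric immersion
$F:T(Q,\Lambda)\to\R^{m+1}$ is minimal in a sphere centered at the origin if and
only if $\Delta F=-\lambda F$ for some $\lambda>0$. In that case
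\begin{equation}
\label{eq:fourier}
    F(x)=\sum_{v\in E}a_ve^{iv\cdot x},
    \qquad
    a_{-v}=\overline{a_v}\in\C^{m+1}\setminus\{0\},
\end{equation}
where $E=\{\pm v_1,\ldots,\pm v_d\}\subset\Lambda$ has $2d$ elements and
$Q(v_i)=\lambda$. The next lemma is essentially contained in
\cite{LWXfirst,LWX}. The dot denotes the complex bilinear product.

\begin{lemma}
\label{lem:frequencies}
Let $T=T(Q,\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For every minimal isometric immersion \eqref{eq:fourier}, the set
$\{v_1,\ldots,v_d\}$ is balanced, with $c_i=2|a_{v_i}|^2$.
\item If a balanced set lies in $\Lambda$, then
\begin{equation}
\label{eq:standard}
    x\longmapsto
    \bigl(\sqrt{c_1}\,e^{iv_1\cdot x},\ldots,\sqrt{c_d}\,e^{iv_d\cdot x}\bigr)
    \in\C^d
\end{equation}
is a homogeneous minimal isometric immersion in a sphere of dimension $2d-1$. It
is an embedding if the $v_i$ generate $\Lambda$.
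\item The immersion \eqref{eq:fourier} is homogeneous if and only if
$a_v\cdot a_{v'}=0$ whenever $v+v'\ne0$. In that case its image spans a subspace
of dimension $2d$, in which it is congruent to \eqref{eq:standard}.
\end{enumerate}
Consequently, $T$ is immersible if and only if a balanced set exists, and then
\begin{equation}
\label{eq:tauh}
    \tauh(T)=2d(Q)-1 .
\end{equation}
\end{lemma}

\begin{proof}
Averaging $\partial_jF\cdot\partial_kF=P_{jk}$ over $T$ gives (i). The map
\eqref{eq:standard} has constant norm, induces the metric $\sum c_iv_iv_i^T=P$,
and consists of eigenfunctions with one eigenvalue. A translation acts on it by
a diagonal unitary matrix. Two points $x,y$ have the same image only if
$v_i\cdot(x-y)\in2\pi\Z$ for all $i$. This proves (ii).

The immersion \eqref{eq:fourier} is homogeneous exactly when
\[
    F(x)\cdot F(y)=\sum_{v,v'\in E}(a_v\cdot a_{v'})\,e^{i(v\cdot x+v'\cdot y)}
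\]
depends only on $x-y$, which is the condition in (iii). Under this condition the
$2d$ vectors $2\operatorname{Re}a_{v_i}$ and $-2\operatorname{Im}a_{v_i}$ are
mutually orthogonal, and the two with index $i$ have length $\sqrt{c_i}$. This
proves (iii). Finally, an integer multiple of any balanced set lies in
$\Lambda$, which gives \eqref{eq:tauh}.
\end{proof}

\subsection{Three arithmetic results}

First, a positive definite rational quadratic form in at least four variables
represents $1$ over $\Q$. This is a consequence of the Hasse--Minkowski theorem
\cite[Chapter~IV]{Serre}. The other two results are as follows.

\begin{Hilberttheorem}[{\cite[Chapter~9]{Lang}}]
Let $f_1,\ldots,f_l$ be irreducible polynomials in one variable over
$\Q(r_1,\ldots,r_d)$. The points $r\in\Q^d$ at which all $f_j$ specialize to
irreducible polynomials over $\Q$ of the same degrees are dense in $\R^d$.
\end{Hilberttheorem}

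\begin{Schmidttheorem}[\cite{Schmidt82,Schmidt85}]
There is an absolute constant $h_0$ with the following property. Let $G_1,G_2$
be rational quadratic forms such that every nontrivial rational combination of
them has rank greater than $h_0$. Then every real common zero at which $dG_1$
and $dG_2$ are linearly independent is a limit of rational common zeros.
\end{Schmidttheorem}

This is the qualitative form of Schmidt's asymptotic formula for the number of
integer zeros in the dilates of a box. It is used only for the last assertion of
Theorem~\ref{thm:homogeneous}.

\section{Balanced sets and the target dimension}
\label{sec:main}

We first construct small balanced sets, and then forms for which all balanced
sets are large. The theorems of the introduction are deduced at the end of the
section.

\subsection{Rational forms}

The following construction joins three copies of a planar configuration along a
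common vector. The planar configuration is the symmetric three-direction block
of Li--Zhao \cite[Section~3.3]{LiZhao}.

\begin{lemma}
\label{lem:rational}
Let $Q$ be rational and positive definite. If $n\ge4$, then $Q$ has a balanced
set of at most $n+3$ vectors with $Q(v_i)=1$. If $n\le3$, then $d(Q)\le2n-1$.
\end{lemma}

\begin{proof}
Let $n\ge4$. Splitting off unit vectors as long as the dimension is at least
four, we find a $Q$-orthogonal basis $e_1,\ldots,e_n$ of $\Q^n$ with $Q(e_j)=1$
for $j\le k:=n-3$. If $n\le3$, we take any orthogonal basis, rescale $Q$ so that
$Q(e_1)=1$, and put $k=1$. In both cases
\[
    P=\sum_{j=1}^n\frac{e_je_j^T}{Q(e_j)} .
\]
For $j>k$, the ellipse $x^2+Q(e_j)y^2=1$ contains the rational point $(1,0)$, so
its rational points are dense. Choose one, $(x_j,y_j)$, with $0<x_j<1/2$, and
set $v_j^\pm=x_je_1\pm y_je_j$. Then $Q(v_j^\pm)=1$ and
\[
    \frac{v_j^+(v_j^+)^T+v_j^-(v_j^-)^T}{2(1-x_j^2)}
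    =\frac{x_j^2}{1-x_j^2}\,e_1e_1^T+\frac{e_je_j^T}{Q(e_j)} .
\]
There are at most three such indices, and $x_j^2/(1-x_j^2)<1/3$. Give $e_1$ the
positive weight $1-\sum_{j>k}x_j^2/(1-x_j^2)$, and give $e_2,\ldots,e_k$ the
weight $1$. Together with the $v_j^\pm$ these form a balanced set of $2n-k$
vectors.
\end{proof}

\subsection{Removing two frequencies}

The bound of L\"u--Wang--Xie amounts to $d(Q)\le N$. We improve it as follows.

\begin{proposition}
\label{prop:upper}
Suppose that $Q$ has a balanced set. If $n\ge3$, then $d(Q)\le N-1$. If $n$ is
larger than an absolute constant, then $d(Q)\le N-2$.
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem there is a balanced set $v_1,\ldots,v_d$ with
linearly independent squares. Rescale $Q$ so that $Q(v_i)=1$. If $d=N$, these
linear equations determine $Q$, so $Q$ is rational. Lemma~\ref{lem:rational}
then gives $d(Q)\le5=N-1$ for $n=3$, and $d(Q)\le n+3\le N-2$ for $n\ge4$. This
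proves the first assertion.

It remains to treat $d=N-1$ for large $n$. Choose rational forms $A_0$ and
$A_1\ne0$ with
\[
    A_0(v_i)=1,\qquad A_1(v_i)=0\qquad(1\le i\le d).
\]
They are linearly independent, and
\begin{equation}
\label{eq:pencil}
    Q=A_0+\theta A_1\quad\text{for some }\theta\in\R,
    \qquad
    \Tr(A_1P)=0 .
\end{equation}
Put $R=\max\{h_0+2,8\}$.

\smallskip
\noindent\emph{Step 1: the pencil contains a form of small rank.}
Suppose that a nonzero rational form $M\in\Span\{A_0,A_1\}$ has rank at most
$R$. Let $K$ be its kernel and $\kappa=\dim K$. We may assume $\kappa\ge4$.
Write $Q=\alpha M+\beta A$, where $A$ is another rational member of the pencil.
Then $\beta\ne0$, and $Qk=\beta Ak$ for $k\in K$. Hence $Q|_K$ is a multiple of
a rational form, and the $Q$-orthogonal complement $V$ of $K$ is a rational
subspace of dimension at most $R$.

Decompose $P=P_V+P_K$ and $v_i=x_i+k_i$ according to $\R^n=V\oplus K$. From
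\eqref{eq:balanced},
\begin{equation}
\label{eq:blocks}
    \sum_ic_ix_ix_i^T=P_V,
    \qquad
    \sum_ic_iQ(k_i)=\kappa .
\end{equation}
These are at most $R_1=R(R+1)/2+1$ scalar equations. By Carath\'eodory's theorem
they hold with new positive weights $c_i'$ on a set of at most $R_1$ indices.
For each such index with $k_i\ne0$, apply Lemma~\ref{lem:rational} to the
rational form $Q|_K/Q(k_i)$. We obtain at most $n+3$ rational vectors
$k_{ij}\in K$ and weights $b_{ij}>0$ such that
\[
    Q(k_{ij})=Q(k_i),
    \qquad
    \sum_jb_{ij}k_{ij}k_{ij}^T=\frac{Q(k_i)}{\kappa}P_K .
\]
Pairing with $Q$ shows that $\sum_jb_{ij}=1$. Replace $v_i$ by the vectors
$x_i\pm k_{ij}$ with weights $c_i'b_{ij}/2$. If $k_i=0$, keep $v_i$ with weight
$c_i'$. All these vectors have $Q$-length one. The mixed terms cancel in the
weighted sum of their squares, which is $P_V+P_K$ by \eqref{eq:blocks}. Thus
$d(Q)\le2R_1(n+3)$, and this is at most $N-2$ for large $n$.

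From now on we assume that every nonzero rational member of the pencil has rank
greater than $R$.

\smallskip
\noindent\emph{Step 2: two perpendicular rational hyperplanes.}
Choose a real $Q$-orthonormal basis $e_1,\ldots,e_n$ in which $A_1$ is diagonal,
with entries $\lambda_1,\ldots,\lambda_n$. We compute in this basis, so that
$P=Q=I$ and linear forms are identified with vectors. The word ``rational''
still refers to the original $\Q^n$. Order the basis so that
$\lambda_1,\lambda_2$ are the two nonzero entries of least absolute value. We
claim that there are rational linear forms $\ell,\ell'$, arbitrarily close to
$e_1,e_2$, such that
\begin{equation}
\label{eq:perpendicular}
    \ell'^TP\ell=0 .
\end{equation}

For an eigenvalue $\lambda$ of $A_1$, let $E_\lambda$ be the spectral projection
and $m_\lambda$ its rank. Let $\mathcal W$ be the real span of the matrices
\[
    (A_0+sA_1)^{-1}=\sum_\lambda\frac{E_\lambda}{1+(s-\theta)\lambda},
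\]
taken over all $s\in\Q$ for which the inverse exists. This is a rational
subspace. The coefficients on the right are linearly independent functions of
$s$, so $\mathcal W$ is the span of the $E_\lambda$. By \eqref{eq:pencil}, the
rational subspace
\[
    \mathcal W_0=\{W\in\mathcal W:\Tr(A_1W)=0\}
\]
contains $P$. Consider the pairs $(\ell,\ell')$ with
\begin{equation}
\label{eq:pairs}
    E_\lambda\ell\ne0\ \text{ for all }\lambda,
    \qquad
    \ell'^TW\ell=0\ \text{ for all }W\in\mathcal W_0 .
\end{equation}
Under the first condition the map $W\mapsto W\ell$ is injective. The solutions
$\ell'$ therefore form a subspace of constant dimension, which depends
continuously on $\ell$ and is rational when $\ell$ is. So rational pairs are
dense among the real pairs satisfying \eqref{eq:pairs}, and it suffices to
approximate $(e_1,e_2)$ by real ones.

The second condition in \eqref{eq:pairs} holds as soon as
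$\ell'^TE_\lambda\ell=\gamma\lambda m_\lambda$ for all $\lambda$, with one
constant $\gamma$. Choose a unit vector $f_\lambda$ in each eigenspace, with
$f_{\lambda_1}=e_1$, and let $\delta>0$ be small. If $\lambda_1=\lambda_2$, take
\[
    \ell=e_1+\delta\sum_{\lambda\ne\lambda_1}f_\lambda,
    \qquad \ell'=e_2,\qquad\gamma=0 .
\]
If $\lambda_1\ne\lambda_2$, let $f_{\lambda_2}=e_2$. Put $b_{\lambda_1}=1$,
$b_{\lambda_2}=\delta^2$, and $b_\lambda=\delta$ for the other eigenvalues, and
take
\[
    \ell=\sum_\lambda b_\lambda f_\lambda,
    \qquad
    \ell'=\gamma\sum_\lambda\frac{\lambda m_\lambda}{b_\lambda}f_\lambda,
    \qquad
    \gamma=\frac{\delta^2}{\lambda_2m_{\lambda_2}} .
\]
In both cases $(\ell,\ell')=(e_1,e_2)+O(\delta)$. The claim follows.

\smallskip
\noindent\emph{Step 3: splitting the metric.}
Let $p,p'$ be the unit vectors in the directions of $\ell,\ell'$. They are
orthogonal by \eqref{eq:perpendicular}. Put $H=\ker\ell$ and $H'=\ker\ell'$, and
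let $S$ be the orthogonal projection onto $H\cap H'$. Let $\sigma_+$ and
$-\sigma_-$ be the sums of the positive and of the negative eigenvalues of the
form $A_1|_{H\cap H'}$.

Set $L=\frac12\sum_j|\lambda_j|$. Since $A_1$ has rank at least eight,
$|\lambda_1|,|\lambda_2|\le2L/7$. Since $\sum_j\lambda_j=0$, at
$(p,p')=(e_1,e_2)$ we have $\sigma_\pm\ge3L/7>|A_1(p')|$. By continuity and
Step~2, we may fix rational $\ell,\ell'$ for which $\sigma_\pm>|A_1(p')|$.

As $S_1$ ranges over the symmetric matrices supported on $H\cap H'$ with
$0<S_1<S$ there, $\Tr(A_1S_1)$ takes every value in $(-\sigma_-,\sigma_+)$.
Choose $S_1$ with $\Tr(A_1S_1)=-A_1(p')$, and set
\[
    P_1=p'p'^T+S_1,\qquad P_2=pp^T+S-S_1 .
\]
Then $P=P_1+P_2$. The matrix $P_1$ is supported on $H$ and positive definite
there, the same holds for $P_2$ and $H'$, and $\Tr(A_1P_1)=\Tr(A_1P_2)=0$.

\smallskip
\noindent\emph{Step 4: rational frequencies in the two hyperplanes.}
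Let
\[
    X=\{v\in H:A_0(v)=1,\ A_1(v)=0\}=\{v\in H:Q(v)=1,\ A_1(v)=0\}.
\]
Restriction to a hyperplane lowers the rank of a form by at most two. Hence
Schmidt's theorem applies to $A_0(v)-z^2$ and $A_1(v)$ on $H\times\R$. The form
$A_1|_H$ is nonzero and $\Tr(A_1P_1)=0$, so it is indefinite. The points $v\in X$
outside its kernel are therefore dense in $X$, and at the corresponding points
$(v,1)$ the two differentials are independent. Dividing rational zeros by $z$,
we conclude that the rational points are dense in $X$.

The squares of the points of $X$ generate the cone $\mathcal C$ of all positive
semidefinite $Z$ supported on $H$ with $\Tr(A_1Z)=0$. Indeed, the traceless
matrix $Z^{1/2}A_1Z^{1/2}$ has zero diagonal in some orthonormal basis $(g_j)$.
Then $Z$ is the sum of the squares of the vectors $Z^{1/2}g_j\in H$, on which
$A_1$ vanishes. The squares of the rational points of $X$ thus generate a dense
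convex subset of $\mathcal C$. Such a subset contains the relative interior of
$\mathcal C$, and in particular $P_1$. The same argument applies to $P_2$.

We have found a balanced set on which both $A_1$ and $\ell\ell'$ vanish. These
nonzero forms have different ranks, so the squares of its vectors lie in a space
of dimension $N-2$. Carath\'eodory's theorem gives $d(Q)\le N-2$.
\end{proof}

\subsection{Varying the lengths of the frequencies}

From now on $n\ge3$. We call $u_1,\ldots,u_d\in\Q^n$ \emph{admissible} if their
squares are linearly independent and if no nonzero quadratic form vanishing on
all of them has some $u_i$ in its kernel. Admissible vectors span $\R^n$, since
otherwise the square of a linear form would violate the second condition. For
independent variables $w=(w_1,\ldots,w_d)$ put
\begin{equation}
\label{eq:t-map}
    P(w)=\sum_{i=1}^dw_iu_iu_i^T,
    \qquad
    t_i(w)=u_i^TP(w)^{-1}u_i .
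\end{equation}
The map $t=(t_1,\ldots,t_d)$ is the gradient of $\log\det P(w)$. It underlies the
variational characterization of flat minimal tori in \cite{LWXfirst}, and its
fibers are the solution sets of the likelihood equations studied in
\cite{SturmfelsUhler}. We have
\[
    \frac{\partial t_i}{\partial w_j}=-\bigl(u_i^TP(w)^{-1}u_j\bigr)^2 .
\]
For positive real $w$, this is minus the Gram matrix of the independent squares
of the vectors $P(w)^{-1/2}u_i$. So $t$ is a local diffeomorphism on the positive
orthant, and $\Q(w)$ is a finite extension of the purely transcendental field
$\Q(t)$.

To obtain rational frequencies of equal length we need the $t_i$ to be rational
squares. The next lemma allows us to impose this.

\begin{lemma}
\label{lem:nonsquare}
If $u_1,\ldots,u_d$ are admissible, then no nonempty product of distinct $t_i$ is
a square in $\Q(w)$.
\end{lemma}

\begin{proof}
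Let $D=\det P(w)$ and $D_i=\partial D/\partial w_i$, so that $t_i=D_i/D$. By the
Cauchy--Binet formula, the monomials of $D$ are the products $\prod_{j\in B}w_j$
for which $(u_j)_{j\in B}$ is a basis. No two of the $u_j$ are parallel. Hence
$D_i$ involves every variable except $w_i$, and no two of the $D_i$ are
proportional.

We claim that $D_i$ is irreducible. Suppose that $D_i=gh$, with homogeneous
factors of degrees $a,b\ge1$, $a+b=n-1$. Since $D_i$ has degree at most one in
each variable, $g$ and $h$ involve disjoint sets of variables. Their index sets
$I,J$ partition $\{1,\ldots,d\}\setminus\{i\}$, and every basis among the $u_j$
which contains $u_i$ has $a$ indices in $I$ and $b$ in $J$. Independent subsets
extend to bases, so $u_i$ and the $u_j$, $j\in I$, span a space of dimension
$a+1<n$. Let $\ell\ne0$ be a linear form vanishing on it, and define $\ell'$ in
the same way from $J$. Then $\ell\ell'$ vanishes on every $u_j$ and has $u_i$ in
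its kernel. This contradicts admissibility.

Moreover, $D_i$ does not divide $D$. Otherwise the quotient could involve only
$w_i$. Then $w_i$ would divide $D$, and hence $D_j$ for $j\ne i$, although $D_j$
is irreducible of degree $n-1\ge2$. So the order of $t_j$ along $D_i$ is
$\delta_{ij}$, and the lemma follows.
\end{proof}

\begin{proposition}[Specialization]
\label{prop:specialization}
Let $u_1,\ldots,u_d$ be admissible, and let $\phi_1,\ldots,\phi_k\in\Q(w)$ be
linearly independent over $\Q(t)$. Let $g_0,g_1,\ldots,g_l\in\Q(r_1,\ldots,r_d)$,
where $g_0\ne0$ and $g_1,\ldots,g_l$ are not squares. Then there are positive
real numbers $w_i$ and positive rational numbers $r_i$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $t_i(w)=r_i^2$ for all $i$;
\item $\phi_1(w),\ldots,\phi_k(w)$ are linearly independent over $\Q$;
\item $g_0(r)\ne0$, and $g_1(r),\ldots,g_l(r)$ are not squares in $\Q$.
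\end{enumerate}
In particular, the vectors $u_i/r_i$ form a balanced set for $Q=P(w)^{-1}$.
\end{proposition}

\begin{proof}
Adjoin square roots $r_i$ of the $t_i$ to $\Q(w)$. By Lemma~\ref{lem:nonsquare}
this extension has degree $2^d=[\Q(r):\Q(t)]$, so $\Q(w)$ and $\Q(r)$ are
linearly disjoint over $\Q(t)$. Let $\xi$ be a primitive element of $\Q(w)$ over
$\Q(t)$, with minimal polynomial $f(t,Y)$ of degree $e$. By linear disjointness,
$f(r_1^2,\ldots,r_d^2,Y)$ is irreducible over $\Q(r)$. Write
\begin{equation}
\label{eq:expansion}
    \phi_j=\sum_{\nu=0}^{e-1}c_{j\nu}(t)\,\xi^\nu .
\end{equation}
The matrix $(c_{j\nu})$ has rank $k$.

Choose a nonempty open subset $\Omega$ of the positive orthant on which all these
rational functions are defined, $(c_{j\nu})$ has rank $k$, and $g_0\ne0$; here
$r_i=\sqrt{t_i(w)}>0$. The image of $\Omega$ under $w\mapsto r$ is open. By
Hilbert's irreducibility theorem it contains a rational point at which
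$f(r_1^2,\ldots,r_d^2,Y)$ and the polynomials $Y^2-g_j(r)$, $j\ge1$, remain
irreducible. Let $w\in\Omega$ be a preimage. Then (i) and (iii) hold. The number
$\xi(w)$ has degree $e$ over $\Q$, so \eqref{eq:expansion} gives (ii). Finally,
$Q(u_i/r_i)=1$, and \eqref{eq:balanced} holds with $c_i=w_ir_i^2$.
\end{proof}

The hypothesis on the $\phi_j$ can be tested on a single complex fiber.

\begin{lemma}
\label{lem:fiber}
Let $w^{(1)},\ldots,w^{(k)}$ be isolated points of one fiber of the holomorphic
map $t:\{w\in\C^d:\det P(w)\ne0\}\to\C^d$. If $\phi_1,\ldots,\phi_k\in\Q(w)$ are
regular at these points and $\det\bigl(\phi_j(w^{(\nu)})\bigr)\ne0$, then the
$\phi_j$ are linearly independent over $\Q(t)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_jb_j(t)\phi_j=0$ with polynomials $b_j$. A holomorphic map
between manifolds of the same dimension is open near an isolated point of a
fiber. Every nearby fiber therefore contains a point close to each $w^{(\nu)}$,
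and the determinant formed with these points is still nonzero. So the $b_j$
vanish on an open set, and hence identically.
\end{proof}

\subsection{Vertices of the cube}

Let $\Sigma$ be the set of $\varepsilon\in\{\pm1\}^n$ with $\varepsilon_n=1$. In
this subsection $u_1,\ldots,u_d$ are the elements of $\Sigma$ with at most two
negative entries, so that
\[
    d=1+\binom n2=N-n+1 .
\]

\begin{lemma}
\label{lem:cube}
These vectors are admissible, and their squares form a basis of the space of
symmetric matrices with constant diagonal. If $y_1,\ldots,y_n$ denote the
diagonal entries of $P(w)^{-1}$, then $1,y_1,\ldots,y_{n-1}$ are linearly
independent over $\Q(t)$.
\end{lemma}

\begin{proof}
On $\Sigma$ a quadratic form is given by
$A(\varepsilon)=\Tr A+\sum_{j\ne k}A_{jk}\varepsilon_j\varepsilon_k$. This is a
multi-affine polynomial of degree at most two in the variables
$z_j=(1-\varepsilon_j)/2$, $j<n$. If it vanishes at all $0$--$1$ vectors with at
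most two nonzero entries, then its constant, linear, and quadratic coefficients
vanish in turn. So the forms vanishing on all $u_i$ are exactly the traceless
diagonal ones. They form a space of dimension $n-1=N-d$, and no nonzero one has
a sign vector in its kernel. This proves the first assertion.

It follows that a fiber of $t$ is obtained by prescribing the trace and the
off-diagonal entries of $Q=P(w)^{-1}$. Its points correspond to the invertible
matrices $Q$ with these data whose inverse has constant diagonal. We prescribe
\[
    \Tr Q=c,\qquad Q_{jn}=1\quad(j<n),\qquad Q_{jk}=0\quad(j<k<n),
\]
with $c\in\C$ to be chosen. Suppose that $y_1,\ldots,y_{n-1}$ and
$s=y_n-\sum_{j<n}1/y_j$ are nonzero. Then $Q$ is invertible, and
\[
    (Q^{-1})_{nn}=\frac1s,
    \qquad
    (Q^{-1})_{jj}=\frac1{y_j}+\frac1{sy_j^2}\quad(j<n).
\]
These entries agree if and only if $y_j^2-sy_j-1=0$ for all $j<n$. With
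$\delta_j=2y_j-s$, the equations of the fiber become
\begin{equation}
\label{eq:arrow}
    \delta_j^2=s^2+4\quad(j<n),
    \qquad
    s+\sum_{j<n}\delta_j=c .
\end{equation}
Conversely, each solution of \eqref{eq:arrow} with $s\ne0$ gives a point of the
fiber. The conic $\delta^2=s^2+4$ contains no line, so \eqref{eq:arrow} has
finitely many solutions, and these points of the fiber are isolated.

For all but finitely many $c$, the conic contains points $(s,\delta)$ and
$(s',\delta')$ with nonzero coordinates and
\[
    s+(n-3)\delta=c=s'+(n-1)\delta' .
\]
Here $s\ne s'$, since otherwise $\delta'=\pm\delta$ and
$(n-3)\delta=(n-1)\delta'$, which forces $\delta=0$. The first point gives $n-1$
solutions of \eqref{eq:arrow}, with one $\delta_j$ equal to $-\delta$ and the
others equal to $\delta$. Their vectors $(y_1,\ldots,y_{n-1})$ are affinely
independent and lie in the hyperplane
\[
    2\sum_{j<n}y_j=c+(n-2)s .
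\]
The second point gives a solution with all $\delta_j=\delta'$. For it the left
side equals $c+(n-2)s'$, so it lies outside this hyperplane. We have found $n$
affinely independent points, and Lemma~\ref{lem:fiber} applies.
\end{proof}

\subsection{Points on two quadrics}

\begin{lemma}
\label{lem:net}
There are admissible vectors $u_1,\ldots,u_d\in\Q^n$, with $d=N-2$, for which
$w_1,\ldots,w_d$ are linearly independent over $\Q(t)$.
\end{lemma}

\begin{proof}
For complex symmetric matrices $A_0,A_1,A_2$ put
\[
    A_x=x_0A_0+x_1A_1+x_2A_2,\qquad f(x)=\det A_x .
\]
Thus $\partial_kf=\Tr(A_k\adj A_x)$. Consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The $N$ entries of $\adj A_x$ on and above the diagonal are linearly
independent polynomials.
\item The curves $\partial_1f=0$ and $\partial_2f=0$ in $\PP^2$ meet
transversally, and $f\ne0$ at their common points.
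\item The quadrics $A_1=0$ and $A_2=0$ in $\PP^{n-1}$ meet transversally.
\end{enumerate}
Each is Zariski open, and is unaffected by a change of basis in
$\Span\{A_1,A_2\}$.

\smallskip
\noindent\emph{Step 1: the conditions hold for a general triple.}
It suffices to satisfy them separately. Condition (c) is clear.

For (a), take the tridiagonal matrix with $x_0$ on the diagonal, $x_1$ above it,
and $x_2$ below it. Reversing the order of its columns makes it symmetric. Let
$\Delta_k$ be the determinant of the tridiagonal matrix of size $k$, so that
$\Delta_0=1$, $\Delta_1=x_0$, and $\Delta_{k+1}=x_0\Delta_k-x_1x_2\Delta_{k-1}$.
Up to sign, the cofactors are
\[
    x_1^e\Delta_a\Delta_b,\qquad x_2^e\Delta_a\Delta_b,
    \qquad a,b,e\ge0,\quad a+b+e=n-1 .
\]
The recurrence gives
$\Delta_a\Delta_b=\sum_{j=0}^{\min\{a,b\}}(x_1x_2)^j\Delta_{a+b-2j}$. Hence the
products with $a+b=k$ span all the polynomials $(x_1x_2)^j\Delta_{k-2j}$, and so
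all the monomials $(x_1x_2)^jx_0^{k-2j}$. The cofactors therefore span the space
of ternary forms of degree $n-1$, whose dimension is $N$.

For (b), the hypersurface $\det=0$ is singular only along the matrices of corank
at least two, which have codimension three among the symmetric matrices. By
Bertini's theorem the curve $f=0$ is smooth for a general triple. Its gradient
then defines a finite surjective morphism $\PP^2\to\PP^2$. Choose a regular value
outside the image of the curve. After a linear change of the variables $x$, this
value is $(1:0:0)$, which gives (b).

\smallskip
\noindent\emph{Step 2: rational base points.}
Take a triple satisfying (a)--(c). By (c), the locus $A_1=A_2=0$ is a smooth
complete intersection, so its homogeneous ideal is generated by $A_1$ and $A_2$.
It therefore contains $d=N-2$ complex vectors $u_i$ with independent squares. By
transversality, no nonzero member of $\Span\{A_1,A_2\}$ has some $u_i$ in its
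kernel.

Conversely, any $d$ vectors with independent squares determine a pencil of
quadrics, which depends algebraically on them. The tuples $(u_1,\ldots,u_d,A_0)$
for which the squares are independent and (a)--(c) hold thus form a nonempty
Zariski open subset of an affine space. We fix a rational point of it. Its
vectors $u_i$ are admissible.

\smallskip
\noindent\emph{Step 3: a spanning fiber.}
Consider the fiber $t_i=A_0(u_i)$, $1\le i\le d$. Its points correspond to the
invertible matrices $Q=A_0+x_1A_1+x_2A_2$ whose inverse lies in the span of the
$u_iu_i^T$, that is, for which $\Tr(A_1Q^{-1})=\Tr(A_2Q^{-1})=0$. These equations
say that $\partial_1f=\partial_2f=0$. At a common zero of $\partial_1f$ and
$\partial_2f$ in $\PP^2$, Euler's identity and (b) give
$x_0\partial_0f=nf\ne0$. So the fiber is identified with the entire finite set
$\Gamma$ of these common zeros.

Suppose that a symmetric matrix $B$ satisfies $\Tr(BP(w))=0$ on the fiber. Then
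the form $\Tr(B\adj A_x)$, of degree $n-1$, vanishes on $\Gamma$. Since $\Gamma$
is a transverse intersection of two curves of degree $n-1$, Max Noether's
theorem \cite[Section~5.5]{Fulton} shows that this form is a linear combination
of $\partial_1f$ and $\partial_2f$. By (a), $B\in\Span\{A_1,A_2\}$. Hence the
matrices $P(w)$ in the fiber span a space of dimension $N-2=d$. Equivalently, the
points $w$ of the fiber span $\C^d$, and Lemma~\ref{lem:fiber} completes the
proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:homogeneous}}]
Apply Proposition~\ref{prop:specialization} to the vectors of
Lemma~\ref{lem:net}, with $\phi_i=w_i$. We obtain a form $Q$ which has a balanced
set and satisfies
\[
    P=\sum_{i=1}^{N-2}w_iu_iu_i^T,
\]
where the real numbers $w_i$ are linearly independent over $\Q$. Let
$v_1,\ldots,v_k$ be any balanced set for $Q$. If a rational form $A$ vanishes on
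all $v_j$, then
\[
    0=\Tr(AP)=\sum_iw_iA(u_i),
\]
so $A$ vanishes on all $u_i$. The rational forms vanishing on the $v_j$ form a
space of dimension at least $N-k$, and those vanishing on the $u_i$ form a space
of dimension two. Thus $k\ge N-2$, and \eqref{eq:tauh} gives
\[
    \tauh_n\ge2(N-2)-1=n^2+n-5 .
\]
By \eqref{eq:tauh} and Proposition~\ref{prop:upper}, $\tauh_n$ is odd and at most
$n^2+n-3$, and it is at most $n^2+n-5$ for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rigid}}]
We use the vectors $u_1,\ldots,u_d$ of Lemma~\ref{lem:cube}, for which
$2d-1=n^2-n+1$.

\smallskip
\noindent\emph{Step 1: the choice of the torus.}
For $\varepsilon\in\Sigma$ write
$\varepsilon\varepsilon^T=\sum_ib_{\varepsilon i}u_iu_i^T$, with rational
coefficients, and put
\[
    q_\varepsilon(r)=\sum_ib_{\varepsilon i}r_i^2 .
\]
No two of these forms are proportional. If $\varepsilon$ is not one of the $u_i$,
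then $q_\varepsilon$ has rank at least two and so is squarefree. In that case
$q_\varepsilon q_{\varepsilon'}$ is not a square in $\Q(r)$ for any
$\varepsilon'\ne\varepsilon$.

Put $v_i=u_i/r_i$. Consider the sums $v+v'$ over unordered pairs in
$\{\pm v_1,\ldots,\pm v_d\}$, where $v=v'$ is allowed and $v=-v'$ is not. As
linear functions of the independent variables $1/r_i$, these sums are nonzero
and pairwise distinct. They remain so outside the zero set of a nonzero
polynomial $g_0(r)$.

By Lemma~\ref{lem:cube} and Proposition~\ref{prop:specialization}, we can choose
positive rational $r_i$ and a positive definite $Q$ with the following
properties.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item $Q(v_i)=1$ and $P=\sum_ic_iv_iv_i^T$ with all $c_i>0$. In particular, $P$
has constant diagonal, the trace and the off-diagonal entries of $Q$ are
rational, and $Q(\varepsilon)=q_\varepsilon(r)$ for $\varepsilon\in\Sigma$.
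\item The numbers $1,Q_{11},\ldots,Q_{n-1,n-1}$ are linearly independent over
$\Q$.
\item If $\varepsilon\ne\varepsilon'$ in $\Sigma$ and
$Q(\varepsilon)Q(\varepsilon')$ is a rational square, then both vectors are among
the $u_i$.
\item The sums $v+v'$ considered above are nonzero and pairwise distinct.
\end{enumerate}
Let $\Lambda$ be the lattice generated by the $v_i$, let $T=T(Q,\Lambda)$, and
let $F_0$ be the map \eqref{eq:standard}. By Lemma~\ref{lem:frequencies}, $F_0$
is a linearly full minimal isometric embedding in a sphere of dimension $2d-1$.

\smallskip
\noindent\emph{Step 2: the frequencies of an arbitrary immersion.}
Let $F$ be any minimal isometric immersion of $T$ in a sphere, with frequency set
$E$ and eigenvalue $\lambda$ as in \eqref{eq:fourier}. For $v\in E$, with
coordinates $v^1,\ldots,v^n$,
\[
    \lambda=Q(v)=\sum_{j<n}Q_{jj}\bigl((v^j)^2-(v^n)^2\bigr)
    +(\Tr Q)(v^n)^2+\sum_{j\ne k}Q_{jk}v^jv^k .
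\]
The last two terms are rational. By (2), the number $(v^j)^2-(v^n)^2$ is
therefore independent of $v\in E$. Its sum over $E$ with the positive weights
$|a_v|^2$ is $P_{jj}-P_{nn}=0$, so it vanishes. Hence every $v\in E$ is a
rational multiple of an element of $\Sigma$, and $\lambda$ is rational.

If $b\varepsilon$ and $b'\varepsilon'$ belong to $E$, then
$Q(\varepsilon)Q(\varepsilon')=\lambda^2/(bb')^2$ is a rational square. Since $E$
spans $\R^n$, it contains at least two directions. By (3), each element of $E$ is
then a multiple of some $v_i$. The squares of the $v_i$ are independent and all
$c_i$ are positive, so Lemma~\ref{lem:frequencies}(i) shows that every $v_i$
occurs. Thus
\[
    E=\{\pm sv_1,\ldots,\pm sv_d\},
    \qquad
    2|a_{sv_i}|^2=\frac{c_i}{s^2},
    \qquad s=\sqrt\lambda .
\]
From $E\subset\Lambda$ we get $s\Lambda\subset\Lambda$, so $s$ is an integer.

\smallskip
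\noindent\emph{Step 3: homogeneity.}
We finish with a special case of the argument of \cite[Lemma~2.3]{LWXfirst}. The
function
\[
    |F(x)|^2=\sum_{v,v'\in E}(a_v\cdot a_{v'})\,e^{i(v+v')\cdot x}
\]
is constant. By (4), each nonzero frequency on the right comes from a single
unordered pair. Hence $a_v\cdot a_{v'}=0$ whenever $v+v'\ne0$. By
Lemma~\ref{lem:frequencies}(iii), $F$ is congruent, within the span of its image,
to $x\mapsto s^{-1}F_0(sx)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:asymptotic}}]
Theorem~\ref{thm:rigid} gives the lower bound. The upper bound follows from
$\tau_n\le\tauh_n$ and Theorem~\ref{thm:homogeneous}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rational}}]
After a homothety, $Q$ is rational. Lemma~\ref{lem:rational} gives $d(Q)\le n+3$,
so $\tauh(T)\le2n+5$ by \eqref{eq:tauh}. The lower bound is \eqref{eq:tompkins}.
\end{proof}

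\section{Concluding remarks}

\begin{remark}
The freedom to choose the radius is essential in our upper bounds. Let the
frequency lattice be the root lattice of type $\mathsf A_n$. The frequencies of
the first eigenvalue are the $N$ pairs of roots. Their squares are independent,
and $P$ is a multiple of their sum. A homogeneous immersion by first
eigenfunctions must therefore use all of them, and it is linearly full in a
sphere of dimension $n^2+n-1$. So the bound of L\"u--Wang--Xie is attained when
the radius is prescribed. The same torus is rational, and by
Theorem~\ref{thm:rational} it immerses minimally in a sphere of dimension $2n+5$
of a suitable radius.
\end{remark}

\begin{remark}
If two flat tori have commensurable lattices, then each is a Riemannian covering
of a homothetic copy of the other. Hence $\tau$ and $\tauh$ are constant on
commensurability classes. Every class is dense in the space of flat $n$-tori,
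because $\mathrm{GL}_n(\Q)$ is dense in $\mathrm{GL}_n(\R)$. Every nonempty open
set of flat $n$-tori, $n\ge3$, thus contains tori with $\tau=2n-1$ and tori with
$\tau=n^2-n+1$.
\end{remark}

\begin{remark}
The tori in the proof of Theorem~\ref{thm:homogeneous} need at least $N-2$ pairs
of frequencies in every minimal immersion, homogeneous or not. For a
non-homogeneous immersion, however, the coefficients $a_v$ may be linearly
dependent, and counting frequencies gives no lower bound for the target
dimension. This is the source of the gap in Corollary~\ref{cor:asymptotic} for
large $n$.
\end{remark}

\begin{question}
Is $\tau_n=n^2+n-5$ for all large $n$? For which $n\ge3$, if any, is
$\tauh_n=n^2+n-3$? Does every rational flat $n$-torus immerse minimally in a
sphere of dimension $2n+1$, as it does for $n=2$?
\end{question}

\end{document}
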